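# Semistable reduction and minimal resultants over extensions of optimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szpiro, Tepper and Williams proved that a semistable presentation of an endomorphism of $\mathbb P^n$ has minimal resultant. We show that semistable presentations exist, and coincide with the minimal ones, over a separable extension whose degree is bounded explicitly in terms of $n$ and the degree $d$ of the map. The bound has the optimal order of growth in $d$ in every residue characteristic. We find the exact optimal bound in residue characteristic zero or greater than $nd$, when $d$ is a large power of the residue characteristic, and in all cases for $n=1$. Over a discretely valued field the extension is weakly totally ramified, which proves a conjecture of Faber for dynamical systems.

## 1. Introduction

Let $K$ be a field with a nontrivial non-archimedean absolute value, extended to $\bar K$. Let $k$ be its residue field, of characteristic $p\ge0$, and let $\mathcal O$ be the valuation ring of $\bar K$. Fix $n\ge1$ and $d\ge2$, and put
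$$N=\frac{n(n+1)}2,\qquad m=N+n,\qquad \Theta=1+d+\dots+d^n .$$

Let $\mathcal V$ be the space of $(n+1)$-tuples of forms of degree $d$ in $x_0,\dots,x_n$. The group $\mathrm{GL}_{n+1}$ acts by $F^g=g^{-1}\circ F\circ g$. We write $\|\cdot\|$ for the largest absolute value of a coefficient.

Let $\varphi:\mathbb P^n\to\mathbb P^n$ be a morphism given by $F\in\mathcal V(K)$. A *presentation* over a field $L$, where $K\subset L\subset\bar K$, is a point $[F^g]\in\mathbb P(\mathcal V)$ with $g\in\mathrm{GL}_{n+1}(L)$. It is *semistable* if its reduction is $\mathrm{SL}_{n+1}$-semistable. It is *minimal over $L$* if $g$ minimizes
$$R(g)=-\log\Big(|\mathrm{Res}(F^g)|\big/\|F^g\|^{(n+1)d^n}\Big)$$
on $\mathrm{GL}_{n+1}(L)$.

### Known results

Szpiro, Tepper and Williams [STW] proved that semistable presentations are minimal. Over a complete algebraically closed field, the converse is due to Rumely [R2] for $n=1$ and to Gotou and Okuyama [GO] for all $n$. Over a discretely valued field the converse fails, because semistable presentations need not exist. They do exist over some finite extension (Levy [Le]).

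For $n=1$, the following bounds on the degree of this extension are known.

* Rumely [R1] proved the bound $(d+1)^2$.
* Benedetto [Be] found the sharp bound for maps with potentially good reduction.
* For complete discretely valued $K$, Faber [Fa] proved the bound $(d+1)p^{\lfloor\log_p(d+1)\rfloor}$, or $d+1$ if $p=0$.

Faber also showed that the extension can be taken separable and *weakly totally ramified*, meaning that the residue extension is purely inseparable. He conjectured that such an extension exists for endomorphisms of $\mathbb P^n$, and likewise for abelian varieties [Fa, §1].

I know of no explicit degree bound in the literature for $n\ge2$. Related qualitative results are in [SW] for hypersurfaces and in [BIS] for good moduli spaces.

### New results

**Theorem A.** *For every $K$ and $\varphi$ there is a finite separable extension $L/K$ with the following properties.*

1. *The map $\varphi$ has a semistable presentation over $L$. Over $L$ and over each of its algebraic extensions, a presentation is minimal if and only if it is semistable.*
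2. *We have $[L:K]\le d^N\Theta$. If $p=0$ or $p>nd$, then $[L:K]\le\Theta$.*
3. *If $K$ is discretely valued, then $L/K$ is weakly totally ramified.*

Part 3 proves the dynamical half of Faber's conjecture, with a degree bound.

Let $\delta(n,d,p)$ be the least integer such that every $\varphi$, over every $K$ of residue characteristic $p$, has a semistable presentation over an extension of at most that degree.

**Theorem B.**

1. *If $p=0$ or $p>nd$, then $\delta(n,d,p)=\Theta$.*
2. *If $d$ is a power of $p$ and $\Theta\le p(d-1)^n$, then $\delta(n,d,p)=d^N(d-1)^n$. The inequality holds whenever $d\ge2n+2$.*
3. *For every $p>0$ we have $\big(d/(2p(n+1))\big)^m\le\delta(n,d,p)<2d^m$.*
4. *Suppose $0<p\le d$, and let $q$ be the largest power of $p$ with $q\le d$. Then*
$$\delta(1,d,p)=\begin{cases}\max\{3,\ d(d-1)\}&\text{if }q=d,\\ q\cdot\min\{d,\ q\lfloor d/q\rfloor+1\}&\text{if }q<d.\end{cases}$$

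*The extension in Theorem A can be chosen to satisfy these upper bounds as well.*

For $n=1$ these values are strictly smaller than Faber's bound whenever $0<p\le d+1$. The bound in part 1 is attained over every discretely valued field. Our examples for parts 2–4 use non-discrete value groups, and we do not claim that those constants are optimal among discretely valued fields.

Finally, we make the global theorem of [STW] uniform.

**Theorem C.** *Let $\varphi$ be defined over a number field $K$. Over an extension of degree at most $(n+1)\operatorname{lcm}(1,2,\dots,d^N\Theta)$, it has a single presentation that is semistable, and hence minimal, at every finite prime.*

### Method

We use a $K$-rational flag to single out one semistable model, which is then Galois invariant. Its reduction has a finite stabilizer group scheme $S$ in a Borel subgroup. We show that the model is defined over an extension of degree at most the order $|S|$, and then we bound $|S|$.

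The convexity arguments follow [R1, SW, GO]. Adding a flag to remove strict semistability is a familiar device in variation of GIT; see [DH].

## 2. Preliminaries

Let $e_0,\dots,e_n$ be the standard basis. Let $B$ be the group of invertible upper triangular matrices $(b_{ij})$ with $b_{nn}=1$. Then $B=U\rtimes T$, where $U$ is unipotent of dimension $N$ and $T$ is diagonal of dimension $n$. Put $\mathcal K=\bar K^\times\mathrm{GL}_{n+1}(\mathcal O)$ and $\Gamma=\log|\bar K^\times|$. Row and column operations give
$$\mathrm{GL}_{n+1}(L)=B(L)\,L^\times\mathrm{GL}_{n+1}(\mathcal O_L),\qquad \mathrm{GL}_{n+1}(\bar K)=\mathcal K\,T(\bar K)\,\mathcal K .$$
Also $B(\bar K)\cap\mathcal K=B(\mathcal O)$.

Put $\omega_i=e_0\wedge\dots\wedge e_{i-1}$ for $1\le i\le n$. Define $\Phi=(\Phi_0,\dots,\Phi_n)$ on $\mathrm{GL}_{n+1}(\bar K)$ by
$$\Phi_0(g)=\log\|F^g\|-\tfrac{d-1}{n+1}\log|\det g|,\qquad \Phi_i(g)=\log\|g^{-1}\omega_i\|+\tfrac{i}{n+1}\log|\det g| .$$
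These functions are right $\mathcal K$-invariant. Since $\mathrm{Res}(F^g)=(\det g)^{d^n(d-1)}\mathrm{Res}(F)$, we have
$$R=(n+1)d^n\,\Phi_0-\log|\mathrm{Res}F|.$$

Let $v_0(g)$ and $v_i(g)$ be the reductions of $F^g$ and $g^{-1}\omega_i$, after scaling each to norm one. Give the monomial $x^\alpha e_j$ the weight $\alpha-e_j\in\mathbb Z^{n+1}$. Give $e_I=\bigwedge_{j\in I}e_j$ the weight $-\sum_{j\in I}e_j$.

The letter $s$ always denotes a vector in $\mathbb R^{n+1}$ with coordinate sum zero. For $v\ne0$, let $\mu(v,s)$ be the maximum of $\langle w,s\rangle$ over the weights $w$ occurring in $v$. By the Hilbert–Mumford criterion, a nonzero $f\in\mathcal V(\bar k)$ is semistable exactly when $\mu(f^\gamma,s)\ge0$ for all $\gamma\in\mathrm{GL}_{n+1}(\bar k)$ and all $s\ne0$. It is stable exactly when all these inequalities are strict.

Let $t$ be a diagonal matrix with $(\log|t_j|)_j=s$. Then $\Phi_i(gt)$ is a maximum of finitely many affine functions of $s$, one for each nonzero coefficient. In particular it is convex in $s$. Keeping only the coefficients of maximal absolute value gives
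$$\Phi_i(gt)-\Phi_i(g)\ge\mu(v_i(g),s)\quad(0\le i\le n),\qquad\text{with equality for }s\text{ near }0. \tag{1}$$
This holds for any nonzero $F$.

The next statement is known [STW, R2, GO]. We include its short proof.

**Proposition 2.1.** *An element $g$ minimizes $\Phi_0$ on $\mathrm{GL}_{n+1}(\bar K)$ if and only if $v_0(g)$ is semistable. If $v_0(g)$ is stable, the set of minimizers is $g\mathcal K$.*

*Proof.* Every coset of $\mathcal K$ has a representative $g\kappa t$ with $\kappa\in\mathrm{GL}_{n+1}(\mathcal O)$ and $t$ as above. Moreover $v_0(g\kappa)=v_0(g)^{\bar\kappa}$. So the inequality in (1) gives the "if" direction and the last assertion. The equality for small $s$ gives "only if". ∎

## 3. A canonical semistable model

In §§3–5 we assume that $K$ is complete. "Galois-stable" means stable under $\mathrm{Aut}(\bar K/K)$ or $\mathrm{Aut}(\bar k/k)$. The first group acts by isometries and surjects onto the second. We order $\mathbb R^{n+1}$ lexicographically.

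**Proposition 3.1.** *The function $\Phi$ attains a lexicographic minimum. Its minimizers in $B(\bar K)$ form a single Galois-stable coset $X=b_0B(\mathcal O)$. The reduction $f=v_0(b_0)$ is semistable, and the scheme-theoretic stabilizer $S$ of $[f]$ in $B_{\bar k}$ is finite.*

*Proof. Existence.* Since $\varphi$ is a morphism, the Nullstellensatz gives $c>0$ with $\|F(x)\|\ge c\|x\|^d$ on $\bar K^{n+1}$. Applying this to the columns of $g$ gives $c\|g\|^d\le\|F\circ g\|\le\|g\|\,\|F^g\|$. Scale $g$ so that $|\det g|=1$. Then $\|g\|\ge1$ and
$$\Phi_0(g)\ge\log c+(d-1)\log\|g\|,\qquad \Phi_i(g)\ge-i\log\|g\| .$$
Thus $\Phi_0$ is bounded below, and each $\Phi_i$ is bounded below on every sublevel set of $\Phi_0$.

Consider the following functions on $B$: the entries $b_{ij}$ with $i\le j$, and those coefficients of $F^b$ that are not identically zero. Let $B^\circ$ be the open set where none of them vanishes. They embed $B^\circ$ as a closed subvariety of a torus. Every coset $bB(\mathcal O)$ is Zariski dense in $B$, so $\Phi$ takes all its values on $B^\circ(\bar K)$.

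We use the fundamental theorem of tropical geometry [MS, §3.2]. It says that the image of $B^\circ(\bar K)$ under coordinatewise $\log|\cdot|$ is the set of $\Gamma$-points of a finite union of $\Gamma$-rational polyhedra. These are polyhedra defined by inequalities with rational linear parts and constant terms in $\Gamma$. Since $\Gamma$ is a nonzero $\mathbb Q$-vector space, the $\Gamma$-points are dense in each such polyhedron.

After subdividing, every $\Phi_i$ is a rational linear function on each polyhedron. A linear function that is bounded below on a polyhedron attains its minimum along a face, and faces are again $\Gamma$-rational. Minimizing $\Phi_0,\Phi_1,\dots,\Phi_n$ in turn therefore leaves a nonempty union of $\Gamma$-rational polyhedra. Any $\Gamma$-point of it comes from a lexicographic minimizer.

*Uniqueness.* Any two minimizing cosets can be written as $g\mathcal K$ and $gt^2\mathcal K$, with $t$ as in (1). By convexity, $\Phi_i(gt)\le\Phi_i(g)$ for every $i$. Minimality then forces $\Phi(gt)=\Phi(g)$. Applying (1) at $gt$ gives $\mu(v_i(gt),\pm s)\le0$. Hence $\sum_{j\in I}s_j=0$ whenever $e_I$ occurs in $v_i(gt)$.

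The vectors $v_1(gt),\dots,v_n(gt)$ are the Plücker vectors of a complete flag over $\bar k$. By Gaussian elimination there is a chain $I_1\subset\dots\subset I_n$ with $e_{I_i}$ occurring in $v_i(gt)$. Therefore $s=0$, and the two cosets coincide.

So the minimizers in $B(\bar K)$ form one coset $X$. It is Galois-stable because $F$ and the $\omega_i$ are $K$-rational. Proposition 2.1 shows that $f$ is semistable.

*Finiteness of $S$.* Apply uniqueness and the equality case of (1) at the points $b_0\kappa$. This gives
$$\big(\mu(f^\gamma,s),\ \mu(\gamma^{-1}\omega_1,s),\dots,\mu(\gamma^{-1}\omega_n,s)\big)>_{\rm lex}0 \tag{2}$$
for all $\gamma\in\mathrm{GL}_{n+1}(\bar k)$ and all rational $s\ne0$.

Suppose $\dim S>0$. A place at infinity of a closed curve in $S$ gives a point $g\in S(\bar k((\tau)))$ that is not in $B(\bar k[[\tau]])$. Form the function $\Phi'$ attached to $f$ over an algebraic closure of $\bar k((\tau))$, with $\log|\tau|=-1$.

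The group $S$ acts by characters on $f$ and on each $\omega_i$, so $\Phi'(g^{-1})=-\Phi'(g)$. We may therefore assume $\Phi'(g)\le_{\rm lex}0$. Represent the coset of $g$ by $\kappa t$, with $\kappa$ integral and invertible and with $s\neq0$ rational. Since $\Phi'(\kappa)=0$, inequalities (1) and (2) give $\Phi'(g)>_{\rm lex}0$. This is a contradiction. ∎

## 4. Points of small degree on $X$

The following lemma lets us treat finite and imperfect residue fields without loss in the degree.

**Lemma 4.1.** *Let $V$ be a finite-dimensional representation of $B$ over $k$, and let $\Omega\subset\mathbb P(V)_{\bar k}$ be a Galois-stable orbit with its reduced structure. There is a point $y\in\Omega(\bar k)$ such that:*

*(a) $k(y)/k$ is purely inseparable, and $k(y)\subset k(y')$ for every $y'\in\Omega(\bar k)$;*

*(b) in a standard affine chart containing $y$, the differentials of the polynomials over $k$ that vanish at $y$ span the cotangent space of $\Omega$ at $y$.*

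*Proof.* Let $J$ be the homogeneous ideal of the closure of $\Omega$. Let $k'$ be the field generated over $k$ by the entries of the reduced row echelon bases of the graded pieces of $J$. These entries are Galois-fixed, so $k'/k$ is purely inseparable.

For $y'\in\Omega(\bar k)$, each graded piece of $J$ is the kernel of the linear map $P\mapsto P(y'^{\,b})\in\bar k[B]$. This map is defined over $k(y')$, so $k'\subset k(y')$.

The orbit $\Omega$ descends to a homogeneous space over $k'$. By Rosenlicht's theorem, a homogeneous space under a connected split solvable group has a rational point [Bo, §15]. Choose $y\in\Omega(k')$. Then $k(y)=k'$, which proves (a).

For (b), represent $y$ by a vector with one coordinate equal to $1$. Suppose $\xi\in T_y\Omega$ is killed by all the differentials in question. Then $\partial(h(y))=dh_y(\xi)$ defines a $k$-derivation $\partial:k'\to\bar k$ with $\partial y=\xi$.

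Let $P\in J$ be homogeneous with coefficients in $k'$. Apply $\partial$ coefficientwise to the identity $P(y^b)=0$ in $k'[B]$:
$$(\partial P)(y^b)+dP_{y^b}(\xi^b)=0 .$$
The second term vanishes because $\xi^b$ is tangent to the cone over $\Omega$. Hence $\partial P\in J$.

If $P$ belongs to a reduced echelon basis, all pivot coordinates of $\partial P$ vanish, so $\partial P=0$. Thus $\partial$ kills the generators of $k'$, and $\xi=0$. ∎

**Proposition 4.2.** *There is a finite $K$-subscheme of $B_K$ of degree $|S|$ all of whose geometric points lie in $X$. In particular, $X$ has a point of degree at most $|S|$ over $K$.*

*Proof.* The set $\Omega=\{[v_0(b)]:b\in X\}$ is a Galois-stable $B$-orbit. It is smooth, and it has dimension $m$ because $S$ is finite. Choose $y$ as in Lemma 4.1. Moving $b_0$ within $X$ replaces $S$ by a conjugate, so we may assume $[v_0(b_0)]=y$.

Let $z$ denote the coordinates of a standard affine chart containing $y$. By Lemma 4.1(b), there are $h_1,\dots,h_m\in\mathcal O_K[z]$ whose reductions form a regular system of parameters of $\Omega$ at $y$. Define a locally closed $K$-subscheme $W\subset B_K$ by requiring that $[F^b]$ lie in the chart and satisfy $h_1=\dots=h_m=0$.

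Let $G$ be $F^{b_0}$ scaled to norm one. Imposing the same conditions on $[G^\kappa]$ defines an affine $\mathcal O$-scheme $\mathcal W\subset B_{\mathcal O}$, and $W_{\bar K}=b_0\mathcal W_{\bar K}$.

The point $y$ is a reduced isolated point of $\Omega\cap\{\bar h_1=\dots=\bar h_m=0\}$. The fibre of the orbit map over $y$ is $S$. Hence $S$ is an open and closed subscheme of $\mathcal W_{\bar k}$. Since $\mathcal O$ is henselian, $\mathcal W$ has an open and closed subscheme $\mathcal W_0$ that is finite over $\mathcal O$ and has special fibre $S$ [St, Tag 04GG].

The scheme $\mathcal W_0$ has finite fibres and is cut out by $m$ equations in an open subset of $\mathbb A^m_{\mathcal O}$. It is therefore a relative complete intersection, and so is flat [St, Tag 00SW]. Its generic fibre thus has degree $|S|$.

Every $\bar K$-point of $\mathcal W_0$ is integral, so
$$b_0\mathcal W_0(\bar K)=\{b\in X\cap W(\bar K):[v_0(b)]=y\}.$$
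This set is Galois-stable, because $X$, $W$ and $y$ are. Therefore the open and closed subscheme $b_0(\mathcal W_0)_{\bar K}$ of $W_{\bar K}$ descends to $K$. ∎

## 5. Total ramification

**Proposition 5.1.** *Suppose $K$ is complete and discretely valued. Let $\nu$ be the least degree over $K$ of a point of $X$. Then $\nu$ divides the degree of every point of $X$, and every point of degree $\nu$ generates a weakly totally ramified extension.*

*Proof.* We construct a model of $X$ over $\mathcal O_K$ that is regular along its special fibre. Let $\pi$ be a uniformizer of $K$. Choose a finite normal extension $M/K$ with $b_0\in B(M)$, and put
$$A_M=\{a\in M[B]:|a|\le1\text{ on }X\},\qquad A=A_M\cap K[B].$$
Translation by $b_0$ identifies $A_M$ with $\mathcal O_M[B]$. Hence $A$ is a normal domain with $A[1/\pi]=K[B]$.

Since $X$ is Galois-stable, $\mathrm{Aut}(M/K)$ preserves $A_M$. The characteristic polynomial over $K[B]$ of an element of $A_M$ therefore has coefficients in $A$. So $A_M$ is integral over $A$. By the Artin–Tate lemma, $A$ is finitely generated over $\mathcal O_K$.

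Put $\mathcal X=\operatorname{Spec}A$. If all elements of $A$ take integral values at a point of $B(\bar K)$, then so do all elements of $A_M$. Thus $\mathcal X(\mathcal O)=X$.

The elements of $A$ of supremum norm less than $1$ on $X$ form a prime ideal $\mathfrak p=\sqrt{\pi A}$. It has height one. The reduced special fibre is $Y=\operatorname{Spec}(A/\mathfrak p)$.

For $a\in A$, expand $a(b\kappa)$ in monomials in the coordinates of $\kappa$. The coefficients are functions of $b$ that lie in $A$, and they lie in $\mathfrak p$ if $a$ does. So right translation extends to actions of $B_{\mathcal O_K}$ on $\mathcal X$ and of $B_k$ on $Y$.

By integrality, any $\bar k$-point of $Y$ extends to an $\mathcal O_K$-algebra map $A_M\to\bar k$. Since $A_M\cong\mathcal O_M[B]$, this lifts to an $\mathcal O_K$-algebra map $A_M\to\mathcal O$. Hence $X\to Y(\bar k)$ is surjective, and $B(\bar k)$ acts transitively on $Y(\bar k)$.

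The regular loci of $\mathcal X$ and $Y$ are open, by excellence. They are $B$-stable, because the action and projection maps are smooth. Both contain the generic point of $Y$, since $A$ is normal and $Y$ is integral. By transitivity, both $\mathcal X$ and $Y$ are regular at every point of $Y$. At each such point $\mathfrak p$ therefore has a local generator $t$, and
$$\pi=(\text{unit})\cdot t^e,\qquad e=\operatorname{ord}_{\mathfrak p}\pi. \tag{3}$$

Embed the affine variety $Y$ equivariantly in a representation of $B$, regarded as an affine chart of a projective space. Lemma 4.1(a) gives a closed point $y\in Y$ whose residue field $k'$ is purely inseparable over $k$ and embeds in the residue field of every closed point of $Y$.

Extend $t$ to a regular system of parameters $t,t_1,\dots,t_r$ of $\mathcal O_{\mathcal X,y}$. The completion of $\mathcal O_{\mathcal X,y}/(t_1,\dots,t_r)$ is a complete discrete valuation ring with residue field $k'$ and ramification index $e$ over $\mathcal O_K$. It gives a point of $X$ over an extension of degree $e[k':k]$.

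Conversely, a point of $X$ with field of definition $L$ gives a map $A\to\mathcal O_L$. By (3), $e$ divides the ramification index of $L/K$. The residue field of $L$ contains $k'$. So $e[k':k]$ divides $[L:K]$, and equality forces the residue field of $L$ to be $k'$. Hence $\nu=e[k':k]$, and both assertions follow. ∎

## 6. The order of the stabilizer

In this section we work over $\bar k$. Let $f\in\mathcal V(\bar k)$ be nonzero, and suppose that $S=\mathrm{Stab}_B([f])$ is finite. Put $S_u=S\cap U$.

Over an algebraically closed field, a trigonalizable group scheme is the semidirect product of its unipotent part and a diagonalizable subgroup [Mi, Theorem 16.26]. A diagonalizable subgroup of $B$ has an eigenbasis adapted to the standard flag. After replacing $f$ by a $B$-conjugate, we may therefore assume
$$S=S_u\rtimes S_t,\qquad S_t=S\cap T .$$

**Lemma 6.1.** $|S_t|\le\Theta$.

*Proof.* The character lattice of $T$ is the sum-zero sublattice of $\mathbb Z^{n+1}$. The order of $S_t$ is the index in it of the lattice spanned by differences of weights of $f$. All weights have coordinate sum $d-1$. Since $S_t$ is finite, $f$ has $n+1$ linearly independent weights, and any such weights satisfy
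$$|S_t|\le|\det(w_0,\dots,w_n)|/(d-1). \tag{4}$$

Each weight is a convex combination of vectors $de_i-e_j$, and $|\det|$ is convex in each row. It suffices to show that an $r\times r$ matrix with rows of the form $de_i-e_j$ has $|\det|\le d^r-1$.

We use induction on $r$. The claim is clear if $r=1$ or if a column is zero. If some column has exactly one nonzero entry, expansion along it gives the bound $d(d^{r-1}-1)$.

Otherwise every row and every column has exactly two nonzero entries, and the matrix decomposes into cyclic blocks. A block of size $l$ has determinant $\pm(d^a-d^{l-a})$ for some $0\le a\le l$. This has absolute value at most $d^l-1$, and the claim follows. ∎

A unipotent group scheme has no nontrivial characters. So $S_u\subset U\cong\mathbb A^N$ is defined by the coefficients of
$$\Delta(u)=f\circ u-u\circ f .$$
These are polynomials of degree at most $d$ in the entries of $u$.

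**Lemma 6.2.** *We have $|S_u|\le d^N$. If $p>0$, then $|S_u|$ is a power of $p$. If $p=0$ or $p>nd$, then $S_u$ is trivial.*

*Proof.* Take $N$ general linear combinations $P_1,\dots,P_N$ of the coefficients of $\Delta$. They define a finite subscheme of $\mathbb A^N$ containing $S_u$. Bézout's theorem gives $|S_u|\le d^N$.

A finite unipotent group scheme is trivial in characteristic zero. In characteristic $p$ it has $p$-power order, and if it is nontrivial it contains $\mathbb Z/p$ or $\alpha_p$.

Suppose $p>nd$ and $S_u$ contains one of these two groups. Since $p>n$, the inclusion is the restriction of $t\mapsto\exp(tZ)$ for some strictly upper triangular $Z\ne0$. The coefficients of $\Delta(\exp tZ)$ have degree at most $nd<p$ in $t$, and they are divisible by $t^p-t$ or by $t^p$. So they vanish identically, which contradicts the finiteness of $S$. ∎

**Lemma 6.3.** *If $|S_u|=d^N$, then $|S_t|\le(d-1)^n$.*

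*Proof. Step 1: the values of $\Delta$.* Homogenize $P_1,\dots,P_N$ to degree $d$. In the refined Bézout theorem [Fu, §12.3], every irreducible component of the intersection contributes positively to the total $d^N$. So the $P_a$ define exactly $S_u$ and have no common zero at infinity.

Their degree-$d$ parts therefore form a regular sequence and generate the ideal of leading forms. It follows that every element of degree at most $d$ in $(P_1,\dots,P_N)$ is a linear combination of the $P_a$. Thus $\Delta(u)=\sum_aP_a(u)G_a$ for some $G_a\in\mathcal V(\bar k)$. Let $\mathcal E$ be the span of the $G_a$, so that $\dim\mathcal E\le N$.

Write $u=1+Z$. The part of $\Delta(u)$ of degree $d$ in $Z$ is $f\circ Z$. Hence $f\circ Z\in\mathcal E$. Also $f\circ Z\ne0$ for $Z\ne0$, because there are no zeros at infinity.

For $0\le i\le n$, put $V_i=\langle e_0,\dots,e_{i-1}\rangle$, and let $V_i'$ be the linear span of $f(V_i)$. For $v\in V_i$, the map $Z(x)=x_iv$ gives $f\circ Z=x_i^df(v)$. So $f$ has no nontrivial zero on $V_i$, which forces $\dim V_i'\ge i$. Since $\sum_{i=1}^n i=N$, we obtain
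$$\mathcal E=\bigoplus_{i=1}^nx_i^d\,V_i',\qquad\dim V_i'=i. \tag{5}$$

*Step 2: $V_i'=V_i$ for all $i\le n$, and $f_i(e_i)\ne0$ for $i<n$.* We have $V_0'=V_0=0$. Suppose $V_i'=V_i$ with $i<n$. Evaluating $\Delta(u)$ at $e_i$ and using (5) gives
$$f(ue_i)\equiv uf(e_i)\pmod{V_i}.$$
Taking $u(x)=x+x_le_i$ with $l>i$ shows that $f_l(e_i)=0$. Hence $f(ue_i)\equiv f_i(e_i)e_i\pmod{V_i}$ for every $u$.

The scalar multiples of the vectors $ue_i$ are dense in $V_{i+1}$. So $V_{i+1}'\subset V_i+\bar k\,f_i(e_i)e_i$. Comparing dimensions completes the induction.

*Step 3: a last weight.* By Step 2, $(d-1)e_0,\dots,(d-1)e_{n-1}$ are weights of $f$. If some weight has a nonzero last coordinate of absolute value at most $d-1$, then (4) proves the lemma.

Otherwise the last coordinate of every weight is $0$ or $d$. Writing $x=(x',x_n)$ with $x'\in V_n$, we then have
$$f=\big(f'(x')+x_n^dc,\ \ x_nh(x')\big),$$
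where $c\in V_n$ and $h$ is a form of degree $d-1$.

Take $u(x)=(x'+x_nv,\,x_n)$ with $v\in V_n$. By (5) and Step 2, the last component of $\Delta(u)$ vanishes. So $h$ is invariant under all translations, and hence $h=0$. Now $\Delta(u)$ is divisible by $x_n$, and (5) gives
$$f'(x'+x_nv)-f'(x')=x_n^df'(v).$$

The homogeneous map $f':V_n\to V_n$ has no nontrivial zero, so it is surjective. Choose $v$ with $f'(v)=-c$. Then $f^u=(f'(x'),0)$, whose class is fixed by the torus $\mathrm{diag}(t,\dots,t,1)$. This contradicts the finiteness of $S$. ∎

**Lemma 6.4.** *Let $n=1$ and $r=|S_u|>1$. Then $|S_t|\le\min\{d,\ r\lfloor d/r\rfloor+1\}$.*

*Proof.* Put $G(z)=f_1(z,1)$ and $H(z)=f_0(z,1)-zG(z)$. The equation $\Delta=0$ says that $G$ and $H$ are invariant under translation by $S_u\subset\mathbb G_a$. So they are polynomials in the additive polynomial of degree $r$ that defines $S_u$. Each of them is therefore zero or has degree divisible by $r$.

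If $\deg G=d$, then $\deg H=d+1$, which is impossible because $r>1$. Hence $w=\max\{\deg H,\ 1+\deg G\}$ is at most the stated minimum.

The substitution $z\mapsto\lambda z$ sends $[f]$ to $[f_0(\lambda z,1):\lambda G(\lambda z)]$. All exponents of $\lambda$ that occur lie in $[0,w]$. At least two distinct exponents occur, since $S_t$ is finite. Thus $|S_t|\le w$. ∎

## 7. Proof of Theorem A and of the upper bounds in Theorem B

Embed $\bar K$ isometrically in an algebraic closure of the completion $\hat K$, and apply §§3–5 over $\hat K$. Let $z=(z_1,\dots,z_m)\in X$ have the least possible degree $\nu$ over $\hat K$. By Proposition 4.2, $\nu\le|S|$.

We first descend to $K$. Let $\nu_j$ be the degree of $z_j$ over $\hat K(z_1,\dots,z_{j-1})$, so that $\prod_j\nu_j=\nu$. The coefficients of its minimal polynomial are polynomials over $\hat K$ in $z_1,\dots,z_{j-1}$.

If $z_1',\dots,z_{j-1}'$ are close enough to $z_1,\dots,z_{j-1}$, this minimal polynomial can be approximated by a monic separable polynomial of degree $\nu_j$ over $K(z_1',\dots,z_{j-1}')$. By continuity of roots, the approximation has a root $z_j'$ close to $z_j$. Inductively, $z$ is a limit of points that are separable of degree at most $\nu$ over $K$.

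Since $X$ is open, it contains such a point $b$. Put $L=K(b)$. Then $L/K$ is separable and
$$[L:K]=\nu\le|S|. \tag{6}$$
Equality with $\nu$ holds because the degree of $b$ over $\hat K$ is at least $\nu$.

**Proof of Theorem A.** The presentation $[F^b]$ is semistable. By Proposition 2.1, the minimum of $R$ over any field between $L$ and $\bar K$ equals its minimum over $\bar K$, and it is attained exactly at the semistable presentations. This proves part 1. Part 2 follows from (6) and Lemmas 6.1 and 6.2. Part 3 follows from Proposition 5.1. ∎

For discretely valued $K$, Propositions 4.2 and 5.1 show in addition that $[L:K]$ divides $|S|$.

**Upper bounds in Theorem B.** Parts 1 and 3 follow from Theorem A, since $\Theta<2d^n$.

Suppose $d$ is a power of $p$. Then either $|S_u|=d^N$ or $|S_u|\le d^N/p$. Lemmas 6.1 and 6.3 give
$$|S|\le d^N\max\{(d-1)^n,\ \Theta/p\}.$$
This gives the upper bound in part 2 and in the case $q=d$ of part 4. If $d\ge2n+2$, Bernoulli's inequality gives $2(d-1)^{n+1}\ge d^{n+1}$, and so $\Theta\le p(d-1)^n$.

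Finally, let $n=1$ and $p\le q<d<pq$. There are three cases.

* If $|S_u|=q$, Lemma 6.4 gives the stated bound.
* If $1<|S_u|<q$, Lemma 6.4 gives $|S|\le qd/p<q^2$.
* If $|S_u|=1$, then $|S|\le d+1\le q^2$.

The stated bound exceeds $q^2$, so it holds in all three cases. ∎

## 8. The lower bounds in Theorem B

Every morphism $f$ is stable. Indeed, in any coordinates each $x_j^d$ occurs in some component, so $\mu(f,s)\ge(d-1)\max_js_j>0$ for $s\neq0$.

### The bound $\Theta$

Let $K$ be any discretely valued field, with uniformizer $\pi$, and take
$$F=(x_1^d,\dots,x_n^d,\ \pi x_0^d).$$
Let $t$ be diagonal with $\operatorname{ord}_\pi t_i=-d^{\,n-i}/(d^{n+1}-1)$. Then $F^t$ reduces to a morphism.

If there is a semistable presentation over $L$, there is one given by some $g\in B(L)$. Proposition 2.1 gives $g\in t_n^{-1}t\,B(\mathcal O)$, so $\operatorname{ord}_\pi g_{n-1,n-1}=-1/\Theta$. Hence $[L:K]\ge\Theta$. This completes part 1 and the case $d=2$ of part 4.

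### A construction in characteristic $p$

Let $b=(b_{ij})$ be the generic point of $B$ over $\bar{\mathbb F}_p$, and put $M=\bar{\mathbb F}_p(b_{ij})$. Give $M$ the monomial absolute value with $\log|b_{ij}|=a_{ij}$. Here $a_{nn}=0$, and the other $m$ numbers $a_{ij}$ are linearly independent over $\mathbb Q$. Choose them so close to $j-i$ that
$$a_{il}<a_{ij}\quad\text{and}\quad a_{lj}-a_{ll}<2(a_{ij}-a_{il})\qquad(i\le l<j). \tag{7}$$

**Lemma 8.1.** *Let $f\in\mathcal V(\bar{\mathbb F}_p)$ be stable. Let $K\subset M$ be a subfield with $M/K$ finite, such that $[f^{b^{-1}}]$ is $K$-rational. Then $\delta(n,d,p)\ge[\,|M^\times|:|K^\times|\,]$.*

*Proof.* Perturb a $K$-rational representative of $[f^{b^{-1}}]$ slightly, to obtain $F\in\mathcal V(K)$ with nonzero resultant. For a small enough perturbation, $[F^b]$ still reduces to $[f]$.

Suppose $g\in B(L)$ gives a semistable presentation. By Proposition 2.1, $g=b\kappa$ with $\kappa\in B(\mathcal O)$. By (7), the term $l=j$ strictly dominates in $g_{ij}=\sum_{l=i}^jb_{il}\kappa_{lj}$. So $|g_{ij}|=|b_{ij}|$, and $|L^\times|\supset|M^\times|$. The index of the value groups is at most $[L:K]$. ∎

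### Part 2, and part 4 for $q=d\ge3$

Let $d=q$ be a power of $p$, and take $f=(x_0^q,\dots,x_n^q)$. Put $C=b^{(q)}b^{-1}$, where $b^{(q)}=(b_{ij}^q)$. Then $f^{b^{-1}}=C^{-1}\circ f$ is defined over $K=\bar{\mathbb F}_p(C_{ij})$.

We have
$$C_{ij}b_{jj}=b_{ij}^q-\sum_{i\le l<j}C_{il}b_{lj}.$$
By induction on $j$ and (7), the first term on the right dominates. Hence $\log|C_{ij}|=qa_{ij}-a_{jj}$.

For $(i,j)\ne(n,n)$, these $m$ numbers are linearly independent over $\mathbb Q$. So they generate the value group of $K$, and $M/K$ is finite. The index of the value groups is $q^N(q-1)^n$, as required.

### Part 3

We may assume $d\ge2n+2$, since otherwise the lower bound is less than $1$. Let $q$ now be the largest power of $p$ with $q\le d/(2n+2)$. Write $d=aq+h$ with $0\le h<q$, so that $a\ge2n+2$. Choose a form $H$ of degree $a$ over $\bar{\mathbb F}_p$ defining a smooth hypersurface, and put
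$$f=x_n^hH^qe_0 .$$

We check that $f$ is stable. Let $s\ne0$ and $\sigma=\max_js_j$, so that $\min_js_j\ge-n\sigma$. In any coordinates and for each $j$, smoothness forces a monomial $x_j^{a-1}x_l$ to occur in $H$. Hence $\mu(H\circ\gamma,s)\ge(a-1-n)\sigma\ge(n+1)\sigma$. Since $\mu$ is additive on products,
$$\mu(f^\gamma,s)\ge\big(q(n+1)-hn-1\big)\sigma>0 .$$

The tuple $f^{b^{-1}}$ is proportional to $x_n^hH(b^{-1}x)^qe_0$, which is defined over $K=\bar{\mathbb F}_p(b_{ij}^q)$. Lemma 8.1 gives
$$\delta(n,d,p)\ge q^m>\big(d/(2p(n+1))\big)^m.$$

### Part 4 for $q<d$

Let $n=1$, and let $q$ be as in part 4. Write $b(z)=\alpha z+\beta$ and $a=\lfloor d/q\rfloor$, so that $a<p$.

By the numerical criterion, $f$ fails to be stable exactly when, in some coordinates, $x_1^{\lceil(d-1)/2\rceil}$ divides $f_0$ and $x_1^{\lceil(d+1)/2\rceil}$ divides $f_1$. Write $f=Hf'$, where $f'$ has coprime components. Then $f$ is stable provided that each zero of $H$ satisfies one of these conditions:

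* its multiplicity is less than $(d-1)/2$;
* its multiplicity is at most $d/2$, and it is not fixed by $f'$.

*Case $q\nmid d$.* Put $h=d-aq-1$. Then $0\le h<aq$, so $h<(d-1)/2$. Hence
$$f=x_1^h\,\big(x_0^{aq+1}+x_1^{aq+1},\ x_0^{aq}x_1\big)$$
is stable. Apart from the factor $x_1^h$, its conjugate $f^{b^{-1}}$ is the map
$$z\mapsto z+\frac{\alpha^{aq+1}}{(z^q-\beta^q)^a}.$$
Lemma 8.1 with $K=\bar{\mathbb F}_p(\alpha^{aq+1},\beta^q)$ gives $\delta(1,d,p)\ge q(aq+1)$.

*Case $d=aq$, with $2\le a<p$.* Take $f=(x_0^d-x_1^d,\ 0)$. The zeros of $H$ have multiplicity $q\le d/2$, and none is fixed by the constant map $f'=\infty$. So $f$ is stable. The tuple $f^{b^{-1}}$ is proportional to
$$\big((x_0^q-\beta^qx_1^q)^a-\alpha^dx_1^d,\ 0\big).$$
Lemma 8.1 with $K=\bar{\mathbb F}_p(\alpha^d,\beta^q)$ gives $\delta(1,d,p)\ge qd$.

This completes the proof of Theorem B. ∎

## 9. Proof of Theorem C

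Put $E=\operatorname{lcm}(1,\dots,d^N\Theta)$. Let $\Sigma$ be a nonempty finite set of primes of $K$, outside which $F$ is integral with unit resultant.

For $v\in\Sigma$, Theorem A gives a semistable presentation over an extension of $K_v$ whose degree divides $E$. Enlarge this extension by an unramified one to a field $L_v$ of degree exactly $E$. By weak approximation and Krasner's lemma, there is an extension $K'/K$ of degree $E$ with $K'\otimes_KK_v\cong L_v$ for all $v\in\Sigma$.

For each prime $w$ of $K'$, choose $g_w\in\mathrm{GL}_{n+1}(K'_w)$ giving a semistable presentation, with $g_w=1$ when $w$ is not above $\Sigma$. As in [STW], the lattices $g_w\mathcal O_w^{n+1}$ glue to a projective $\mathcal O_{K'}$-module $\Lambda\subset K'^{\,n+1}$. Represent its Steinitz class by a nonzero proper integral ideal $\mathfrak a$.

Let $L/K'$ be defined by a polynomial of degree $n+1$ that is Eisenstein at every prime dividing $\mathfrak a$. Then $\mathfrak a\mathcal O_L=\mathfrak b^{n+1}$ for some ideal $\mathfrak b$. The module $\mathfrak b^{-1}(\Lambda\otimes\mathcal O_L)$ has trivial Steinitz class, so it is free.

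Let the columns of $g\in\mathrm{GL}_{n+1}(L)$ be a basis of this module. At each prime $u$ of $L$ above $w$ we have $g\in g_w\,L_u^\times\mathrm{GL}_{n+1}(\mathcal O_u)$. Hence $[F^g]$ is semistable at every finite prime, and it is minimal there by Proposition 2.1. Finally, $[L:K]=(n+1)E$. ∎
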